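# Larkin-Ovchinnikov stripes of two-dimensional imbalanced Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the zero-temperature mean-field energy of a two-dimensional imbalanced Fermi gas whose pairing field is an arbitrary periodic function of one coordinate. At weak coupling, and for amplitudes below the Zeeman field, we find an exact formula: the energy is a quadratic form plus a nonnegative integral over the band gaps of a Dirac operator. This extends the amplitude-independent gap equation of the Fulde-Ferrell state to stripes of any shape. We then derive a sharp nonanalytic lower bound that replaces the Ginzburg-Landau expansion and is uniform in the period. It shows that small-amplitude stripes appear exactly at the linear instability, that the cosine is asymptotically optimal among them, and that its condensation energy is twice the Fulde-Ferrell value. This doubling is attainable throughout the coupling range of the FFLO phase.

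## I. INTRODUCTION

When two fermion species with unequal densities pair, the condensate can become spatially modulated. The pairing field may be a plane wave, as proposed by Fulde and Ferrell (FF) [1], or a standing wave, as proposed by Larkin and Ovchinnikov (LO) [2]. Such FFLO states are sought in thin films, layered superconductors and cold atomic gases.

In two dimensions (2D) at $T=0$, the normal state becomes linearly unstable at the Zeeman field $h_{\rm FFLO}=\sqrt{2\mu\epsilon_b-\epsilon_b^2}$, where $\mu$ is the chemical potential and $\epsilon_b$ the two-body binding energy [3–6]. Sheehy [6] used Jensen's formula to show that the FF gap equation is exactly independent of the amplitude below a threshold. This plateau rules out a Ginzburg-Landau expansion at $T=0$. He obtained the onset of FF order by expanding about the threshold, and left the LO state as an open problem.

The LO state is harder because its quasiparticle spectrum has no closed form. Stripes in 2D have been computed numerically, at weak coupling [4] and in the crossover [7], and these studies find a continuous onset with a cosine profile. Analytic work [8,9] uses the Ginzburg-Landau expansion at $T>0$, whose quartic coefficient diverges as $1/T$. The exact solution in one dimension [10] does not carry over, because each direction on the Fermi circle sees a different Dirac operator.

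Here we treat all stripe profiles at once, directly at $T=0$, by continuing the quasiparticle velocity into the complex plane.

### A. Summary of Main Results

By a *stripe* we mean a smooth periodic complex function $\Delta(x)=\sum_q\Delta_qe^{iqx}$ of any period. With $\langle\cdot\rangle$ the spatial average, define

$$M=\langle|\Delta|^2\rangle,\qquad Q=\langle|\Delta|^4\rangle,\qquad A=\max|\Delta|.$$

Let $F$ be the energy per unit area relative to the normal state. Our first two results concern weak coupling, $\mu\gg\epsilon_b$. There $h_{\rm FFLO}$ equals the balanced gap $\Delta_0$, the density of states is $N_0=1/2\pi$, and we set $v_F=1$.

**Exact energy.** Every stripe with $A<h$ and $\langle\Delta\rangle=0$ satisfies

$$\frac F{N_0}=\sum_q|\Delta_q|^2\ln\frac{|q|}{2\Delta_0}+\int_0^1\frac{P(t)\,dt}{t\sqrt{1-t^2}}.\tag{1}$$

The function $P(t)\ge0$, defined in Eq. (13), vanishes precisely when quasiparticles of velocity $1/t$ have no band gap meeting $(-h,h)$. Equation (18) covers stripes with nonzero mean.

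In particular, suppose $\Delta(x+\pi/q)=-\Delta(x)$ and $q/2\ge h+A$. Then the energy is *exactly* quadratic, whatever the profile. For a single plane wave this is the plateau of Ref. [6].

**Sharp lower bound.** For every $\varepsilon>0$ there is an $a_\varepsilon>0$, independent of period and shape, such that $A\le a_\varepsilon h$ implies

$$\frac F{N_0}\ \ge\ M\ln\frac h{\Delta_0}+(1-\varepsilon)\frac{M^{3/2}}{\sqrt2\,h}.\tag{2}$$

The constant $1/\sqrt2$ is optimal. Thus no small-amplitude stripe is favorable for $h\ge\Delta_0$. For $h=\Delta_0(1-\delta)$, any family of stripes whose amplitude vanishes as $\delta\to0^+$ obeys

$$F\ge-\Big[\frac8{27}+o(1)\Big]N_0\Delta_0^2\,\delta^3.\tag{3}$$

The cosine $\Delta=2b\cos qx$ attains this bound, with $b\simeq\frac23\Delta_0\delta$ and $q\simeq2\Delta_0(1-\delta/3)$. The FF solution of Ref. [6] gives $4/27$ in place of $8/27$.

**General coupling.** For every $\mu>\epsilon_b$, and $(h,q)$ near their values at the instability,

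$$F[2b\cos qx]\le2F[be^{iqx}]+O(b^{7/2}).\tag{4}$$

At the FF optimum, $b$ is linear and $F$ is cubic in $h_{\rm FFLO}-h$ [6]. The cosine therefore gains asymptotically at least twice the FF condensation energy.

A factor of two also follows from the quartic coefficients of Ref. [9] when the limits are taken in the opposite order, with $T\to0$ last. That work finds 2D crystals to be lower than stripes near the transition. Our results solve the small-amplitude stripe problem and make no claim about such crystals.

## II. MODEL HAMILTONIAN

We consider fermions of unit mass with chemical potentials $\mu\pm h$ and a contact attraction $\lambda$. The mean-field quasiparticle Hamiltonian is

$$H_{\rm BdG}=\sigma_z\big(-\tfrac12\nabla^2-\mu\big)+\hat\Delta-h,\qquad \hat\Delta=\begin{pmatrix}0&\Delta\\ \Delta^*&0\end{pmatrix}.\tag{5}$$

The energy $F$ is $M/|\lambda|$ plus the change, per unit area, in the sum of the negative eigenvalues.

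At weak coupling, quasiparticles moving at angle $\theta$ to the $x$ axis are governed by

$$H_t=t^{-1}\sigma_zD+\hat\Delta,\qquad D=-i\partial_x,\qquad t=\sec\theta.$$

Let $\gamma(t,E)\ge0$ be the Lyapunov exponent of $H_t\psi=E\psi$, that is, the growth rate of its growing solution. The standard quasiclassical energy, in determinant form [11], is

$$\frac F{N_0}=\lim_{\omega_c\to\infty}\Big\{M\ln\frac{2\omega_c}{\Delta_0}-2\int_0^\pi\frac{d\theta}\pi\int_0^{\omega_c}d\omega\Big[\frac{\gamma(t,h+i\omega)}{|t|}-\omega\Big]\Big\}.\tag{6}$$

Sections III and IV are exact consequences of Eq. (6).

### A. Floquet solutions

We replace $t$ by a complex number $\kappa$ and put $z=\kappa E$. The eigenvalue equation becomes $D\psi=\sigma_z(z-\kappa\hat\Delta)\psi$. For $\psi=(u,v)$ it implies

$$\partial_x(|u|^2-|v|^2)=-2\psi^\dagger\big(\operatorname{Im}z-\hat\Delta\operatorname{Im}\kappa\big)\psi .$$

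The right side is negative on the convex domain

$$\mathcal D=\{(\kappa,z):\operatorname{Im}z>A\,|\operatorname{Im}\kappa|\}.$$

On $\mathcal D$ there is therefore one growing and one decaying Floquet solution, and the growing one has $|u|<|v|$. Its ratio $w=u/v$ is periodic and satisfies the Riccati equation [12]

$$(2z-D)w=\kappa(\Delta+\Delta^*w^2),\qquad|w|<1.\tag{7}$$

The component $v$ is $e^{-ipx}$ times a periodic function, where

$$p=z-\tfrac12\kappa^2G,\qquad G(\kappa,z)=\frac2\kappa\langle\Delta^*w\rangle,\qquad\gamma=\operatorname{Im}p.$$

The function $G$ is analytic on $\mathcal D$ and even in $\kappa$. Multiplying Eq. (7) by $w^*$, averaging, and taking the imaginary part gives $\operatorname{Im}z\,\langle|w|^2\rangle\le|\kappa|\langle|\Delta||w|\rangle$. Hence

$$|G(\kappa,z)|\le\frac{2M}{\operatorname{Im}z}.\tag{8}$$

We also use $g(\kappa,E)=\kappa G(\kappa,\kappa E)=2\langle\Delta^*w\rangle$, which obeys $|g|\le2\sqrt M$. It extends continuously to real arguments with $\kappa\neq0$, because $\cos(p\times\text{period})$ is half the trace of the transfer matrix, an entire function.

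### B. Spectral form of the energy

For real $t$ and $E$ define

$$\rho_t(E)=\frac{2\gamma(t,E)}{\pi|t|}.$$

This bounded function vanishes on the spectrum of $H_t$, is positive in the gaps, and satisfies $\rho_{-t}(E)=\rho_t(-E)$. At real arguments $\operatorname{Im}g=-\pi\operatorname{sgn}(t)\rho_t$, so the Poisson formula gives

$$g(t,E)=\int\frac{\rho_t(E')\,dE'}{E-E'}.\tag{9}$$

Expanding Eq. (7) at large imaginary $E$ gives the standard trace identities (see, e.g., Ref. [13])

$$\int\rho_t\,dE=M,\qquad\int E^2\rho_t\,dE=\tfrac14\big(t^{-2}\langle|\Delta'|^2\rangle+Q\big).\tag{10}$$

At $t=1$, $\operatorname{Re}p$ is nondecreasing along the real $E$ axis, since it is proportional to the integrated density of states up to a constant. As $p-E$ is bounded, this property extends to the upper half plane:

$$\operatorname{Re}\partial_Eg(1,E)\le2.\tag{11}$$

Inserting Eq. (9) into Eq. (6) and integrating over $\omega$, we obtain

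$$\frac F{N_0}=\int_0^\pi\frac{d\theta}\pi\int dE\,\rho_{\sec\theta}(E)\ln\frac{2|E-h|}{\Delta_0}.\tag{12}$$

The quantity appearing in Eq. (1) is

$$P(t)=\int_{-h}^h\rho_t(E)\,dE,\qquad0\le P\le M.\tag{13}$$

## III. EXACT ENERGY OF A STRIPE

### A. Dispersion relation in the inverse velocity

Fix a real energy $H>A$. Then $(\kappa,\kappa H)\in\mathcal D$ whenever $\operatorname{Im}\kappa>0$, so $g(\kappa,H)$ is bounded and analytic in the upper half $\kappa$ plane. (The problem is then a canonical system [14] with spectral parameter $\kappa$.) This analyticity takes the place of Jensen's formula.

For $\kappa=|\kappa|e^{i\alpha}$, Eq. (7) reads

$$w=K(\Delta+\Delta^*w^2),\qquad K=(2H-D/\kappa)^{-1}.\tag{14}$$

The operator $K$ is a convolution whose kernel has $L^1$ norm $1/(2H\sin\alpha)$. For $A<H\sin\alpha$, Eq. (14) is a contraction on $|w|\le1$, and $\|w\|\le2\|K\Delta\|$ in every $L^p$ norm. Moreover,

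$$g=\sum_q\frac{|\Delta_q|^2}{H-q/2\kappa}+2\big\langle\Delta^*K(\Delta^*w^2)\big\rangle.\tag{15}$$

As $\kappa\to i\infty$ we have $K\to1/2H$, so $w$ tends to a root of a quadratic equation and

$$g\to g_0(H)=2\big\langle H-\sqrt{H^2-|\Delta|^2}\big\rangle.$$

A bounded analytic function is fixed by this limit and its imaginary part on the real axis. Therefore

$$g(\kappa,H)=g_0(H)+\int_{-\infty}^\infty\frac{\operatorname{sgn}(t)\rho_t(H)\,dt}{\kappa-t}.\tag{16}$$

The integral converges at large $|t|$, as one sees by applying monotone convergence to the real part of the subtracted dispersion relation along $\kappa=iy$.

### B. Angular average

By Eqs. (9) and (12), $N_0^{-1}\partial_HF$ is the angular average of $\operatorname{Re}g(\sec\theta,H)$. We use the principal-value integral

$$\int_0^\pi\frac{d\theta}\pi\,\frac{\operatorname{sgn}t}{t-\sec\theta}=U(|t|),\qquad U(t)=\frac1t\Big[1-\frac{\Theta(1-t)}{\sqrt{1-t^2}}\Big].$$

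Equation (16) then gives

$$\frac1{N_0}\frac{\partial F}{\partial H}=g_0(H)-\int_{-\infty}^\infty\rho_t(H)\,U(|t|)\,dt.\tag{17}$$

The exchange of integrals is the antisymmetry of the Hilbert transform. It is permitted because $\rho_t$ is bounded and, in the variable $\cos\theta$, the angular weight is in $L^{3/2}$.

Equation (10) and the boundedness of $\rho_t$ show that $F/N_0-M\ln(2H/\Delta_0)\to0$ as $H\to\infty$. We integrate Eq. (17) from $h$ to infinity, using

$$\int_h^\infty(\rho_t+\rho_{-t})\,dH=M-P(t),\qquad\int_0^1U\,dt=-\ln2.$$

The result, for every stripe with $A<h$, is

$$\frac F{N_0}=M\ln\frac h{\Delta_0}-L+R,\tag{18}$$

where

$$R=\int_0^1P(t)\,|U(t)|\,dt+\int_1^\infty\frac{M-P(t)}t\,dt\ \ge0,\tag{19}$$

$$L=\int_h^\infty\Big(g_0-\frac MH\Big)dH\le\Big(\ln2-\frac12\Big)\frac Q{h^2}.\tag{20}$$

The last inequality holds because $g_0$ is a power series in $|\Delta|^2$ with positive coefficients. At $|\Delta|=h$ the integral equals $(\ln2-\frac12)h^2$.

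### C. Case of $\langle\Delta\rangle=0$

Let $\Phi(t)=\int_h^\infty\rho_t\,dE$, so that $\Phi(t)+\Phi(-t)=M-P(t)$. Integrating Eq. (16) over $H$ gives

$$\mathcal E(\kappa)\equiv\int_h^\infty[g_0-g(\kappa,H)]\,dH=\int_{-\infty}^\infty\frac{\operatorname{sgn}(t)\Phi(t)\,dt}{t-\kappa}.\tag{21}$$

Now let $\langle\Delta\rangle=0$ and take $\kappa=iy$ with $y\to0$. Then $\|K\Delta\|_\infty\le\min(A/2H,\,Cy)$. The last term of Eq. (15) is thus $O(\min(H^{-3},y^2/H))$, and its integral over $H$ tends to zero. The real part of Eq. (21) becomes

$$L+\frac12\sum_q|\Delta_q|^2\ln\Big(1+\frac{q^2}{4h^2y^2}\Big)+o(1)=\int_0^\infty\frac{(M-P)\,t\,dt}{t^2+y^2}.$$

Cancelling $M\ln(1/y)$ from both sides, we find

$$L+\sum_q|\Delta_q|^2\ln\frac{|q|}{2h}=\int_1^\infty\frac{M-P}t\,dt-\int_0^1\frac Pt\,dt.$$

Eliminating $L$ from Eq. (18) proves Eq. (1). A remainder of definite sign plays a similar role in trace-formula proofs of Lieb-Thirring inequalities [15].

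Since $P$ is nondecreasing in $h$, Eq. (1) also shows that the magnetization of such a stripe never exceeds that of the normal state.

### D. The plateau

Suppose $\Delta(x+\pi/q)=-\Delta(x)$, so that only odd harmonics of $q$ occur. At Bloch momentum $k$, the operator $H_t$ has a block with diagonal entries $(-1)^j(k+jq)/t$, $j\in\mathbb Z$, and an off-diagonal part of norm at most $A$.

For $|k|<q/2$ the entry $k/t$ crosses no other entry. The eigenvalue occupying its place in the ordered spectrum is continuous in $k$ and stays within $A$ of $k/t$. The spectrum therefore contains all energies with $|E|\le q/2t-A$. If $q/2\ge h+A$, then $P(t)=0$ for all $t\le1$, and Eq. (1) is exactly quadratic.

For $\Delta=2b\cos qx$ this condition can be sharpened. At $k=\pm q/2$, two diagonal entries equal $\pm q/2t$ and are coupled by $b$, while all others are at least $2q/t$ away. The band thus extends at least to $|E|=q/2t-b-Cb^2/q$. For small $b$,

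$$F=2N_0b^2\ln\frac q{2\Delta_0}\qquad\text{whenever}\qquad\frac q2\ge h+b+\frac{Cb^2}h.\tag{22}$$

## IV. ONSET OF STRIPE ORDER

We prove Eq. (2) by comparing the terms in Eq. (18). Appendix A shows that $L\le\varepsilon R$ once $A/h$ is small enough, uniformly in the period. It remains to bound $R$ from below.

Set $h=1$ and $\ell=\sqrt{M/2}$. We claim that

$$R\ge[2-o(1)]\,\ell^3\qquad\text{as }A\to0.\tag{23}$$

Suppose instead that $R/\ell^3\to r<2$ along a sequence of stripes with $A\to0$.

### A. Trading velocity for energy

Changing variables to $z=\kappa H$ in Eq. (21), and rotating the contour to the vertical, gives

$$\mathcal E(\kappa)=L+\int_\kappa^{\kappa+i\infty}\Big[\frac Mz-G(\kappa,z)\Big]dz.$$

The rotation is allowed because the integrand is analytic and $O(z^{-2})$ in the sector swept out. Differentiating, we obtain

$$\mathcal E'(\kappa)=G(\kappa,\kappa)-\frac M\kappa-\int_\kappa^{\kappa+i\infty}\partial_\kappa G\,dz.$$

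For $A<\frac12$ and $|\operatorname{Im}\kappa|\le\operatorname{Im}z$, the disc of radius $\operatorname{Im}z/2A$ about $\kappa$ lies in $\mathcal D$. Cauchy's estimate and Eq. (8) then give

$$|\partial_\kappa G|\le\frac{4MA}{(\operatorname{Im}z)^2}.$$

Take $\kappa=\pm1+\ell\zeta$ with fixed $\operatorname{Im}\zeta>0$. The last integral in $\mathcal E'$ is $O(\ell A)$, and so is $G(\kappa,\kappa)-G(\pm1,\kappa)$. Since $G$ is even in its first argument,

$$\mathcal E'(\pm1+\ell\zeta)=g(1,\pm1+\ell\zeta)+o(\ell).\tag{24}$$

### B. Scaling limit

The measures $\ell^{-1}\rho_1(\pm(1+\ell\eta))\,d\eta$ have mass $2$. The functions $\ell^{-2}\Phi(\pm(1+\ell\tau))$ take values in $[0,2]$. Along a subsequence the former converge vaguely to measures $\nu_\pm$, and the latter converge weakly-$*$ to functions $\phi_\pm$.

Dividing Eq. (24) by $\ell$ and using Eqs. (9) and (21), we obtain

$$\int\frac{\phi_\pm(\tau)\,d\tau}{(\tau-\zeta)^2}=\int\frac{d\nu_\pm(\eta)}{\zeta-\eta}.$$

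Hence $\phi_\pm(\tau)=c_\pm+\nu_\pm((\tau,\infty))$ with constants $c_\pm\ge0$. Likewise, Eq. (11) passes to the limit as

$$-\operatorname{Re}\int\frac{d\nu_\pm(\eta)}{(\zeta-\eta)^2}\le2\qquad(\operatorname{Im}\zeta>0).\tag{25}$$

Now put $t=1+\ell\tau$ in Eq. (19). Both integrands are nonnegative, and $|U(t)|\to\infty$ as $t\to1^-$. Since $R/\ell^3\to r$, it follows that

$$\phi_++\phi_-=2\ \text{ for }\tau<0,\qquad\int_0^\infty(\phi_++\phi_-)\,d\tau\le r.$$

The second relation forces $c_\pm=0$. The first then shows that $\nu_\pm$ are supported on $[0,\infty)$, with masses $m_++m_-=2$. The integral in the second relation is the sum of their first moments.

Appendix B shows that Eq. (25) implies $\int\eta\,d\nu_\pm\ge m_\pm^{3/2}$. Therefore

$$r\ge m_+^{3/2}+m_-^{3/2}\ge2,$$

which is a contradiction. This proves Eq. (23), and with it Eq. (2).

The last inequality explains why a standing wave wins. It is saturated when the pairing weight is shared equally between the two directions $\pm\hat x$, whereas a plane wave puts all of it in one.

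### C. The optimal stripe

Take the cosine at the smallest $q$ allowed by Eq. (22). With $M=2b^2$,

$$\frac F{N_0}=M\ln\frac h{\Delta_0}+\frac{M^{3/2}}{\sqrt2\,h}+O\Big(\frac{M^2}{h^2}\Big),$$

so the constant in Eq. (2) cannot be improved.

For $h=\Delta_0(1-\delta)$, the minimum lies at $\sqrt M\simeq\frac{2\sqrt2}3\Delta_0\delta$. This gives the values of $b$ and $q$ quoted in Sec. I A, with energy $-\frac8{27}N_0\Delta_0^2\delta^3[1+O(\delta)]$. Minimizing the right side of Eq. (2) over $M$, and then letting $\varepsilon\to0$, gives Eq. (3).

## V. BEYOND WEAK COUPLING

We return to Eq. (5) and prove Eq. (4) with a trial state. For $\Delta=2b\cos qx$, each Bloch block is a chain with hopping $b$ and site energies

$$\epsilon_j=(-1)^j\big[\tfrac12(\mathbf p+jq\hat x)^2-\mu\big]-h.$$

Its bonds belong alternately to $e^{iqx}$ and $e^{-iqx}$. Either family alone is a set of two-site problems, whose energies add up to the FF energy. All estimates below are uniform in the ultraviolet cutoff.

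Let $s=|\epsilon_j|+|\epsilon_{j+1}|$. Call a bond *hot* if $s<s_0$, and *cold* otherwise. At the instability, the shifted Fermi circles touch at a single point [6], which lies on opposite sides for the two families. For small fixed $s_0$, hot bonds therefore share no site.

Let $\Gamma$ be the ground-state density matrix with only the hot bonds present, and $\Gamma_0$ the one at $b=0$. On cold bonds with $\epsilon_j\epsilon_{j+1}<0$, define the Schrieffer-Wolff generator [16]

$$X_{j,j+1}=-X_{j+1,j}=\frac b{\epsilon_{j+1}-\epsilon_j},$$

and set $X=0$ elsewhere. We use $e^X\Gamma e^{-X}$ as the trial state.

We first estimate $\Gamma-\Gamma_0$. On a hot bond, the occupations change by $O(b^2/s^2)$ and the coherence is $O(b/s)$, except where one level lies within $2b^2/s$ of zero. Near a tangency, the momenta for which both levels are within $s$ of zero, and one is within $s'\le s$, fill an area $O(s'\sqrt s)$. Summing over dyadic $s\ge b$, and adding the region $s<b$, we find that the integrated change of occupation is $O(b^{3/2})$. The integrated coherence is $O(b)$.

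Now expand $e^{-X}H_{\rm BdG}e^X$ and take its expectation value in $\Gamma$.

- The site energies and hot bonds give the exact two-site energies of the hot bonds. Cold bonds give nothing at first order.
- At second order only diagonal terms contribute. They give $-b^2/s$ for each cold bond with $\epsilon_j\epsilon_{j+1}<0$. The error from replacing $\Gamma$ by $\Gamma_0$ here is $O(b^2\cdot b^{3/2})$.
- Third-order terms see only the hot coherences and give $O(b^4)$.
- The remainder has trace norm $O(b^4)$ per unit area, because $|X_{j,j+1}|\le Cb/(1+|\epsilon_j|)$.

In the FF state, a cold bond with $\epsilon_j\epsilon_{j+1}<0$ has energy at least $-b^2/s$. Any other cold bond contributes only when $\epsilon_j\epsilon_{j+1}<b^2$, which gives $O(b^4)$ in total. Adding the two families of bonds proves Eq. (4).

## VI. CONCLUDING REMARKS

The plateau of the 2D FF gap equation is one case of a general identity. At weak coupling, the energy of a zero-mean stripe with $A<h$ departs from a quadratic form only through band gaps at velocities above $v_F$, and the departure is never negative. This structure replaces the quartic Landau term by a term $M^{3/2}$, whose smallest possible coefficient is reached by the LO cosine.

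Several questions remain. Our formulas do not cover $A\ge h$, which includes the domain-wall regime near the lower critical field, and we have not computed $a_\varepsilon$. Away from weak coupling we have only the upper bound (4). Finally, 2D crystals do not reduce to a single one-parameter family of Dirac operators and need a different method.

## APPENDIX A: BOUND ON THE LOCAL TERM

We show that $L\le\varepsilon R$ for small $A$, with $h=1$. The idea of controlling norms through a complex spectral parameter follows Ref. [17].

Fix $0<\alpha<\pi/2$ with $\sigma=\sin\alpha\le\frac14$, and define

$$W(t)=\ln\frac{1+y^2/\sigma^2}{1+y^2},\qquad y=\tfrac12(t-1/t).$$

Then $W(1)=0$, and

$$tW'=\frac{2y(1-\sigma^2)}{(y^2+\sigma^2)\sqrt{1+y^2}}.$$

So $|tW'|\le1/\sigma$ everywhere, and $|tW'|\le4t^2/\sigma$ for $t<1$. Since $|tU|\ge t^2/2$ for $t<1$,

$$R_W\equiv\int_0^1P|W'|\,dt+\int_1^\infty(M-P)W'\,dt\le\frac8\sigma R.\tag{A1}$$

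By Eq. (21),

$$J(\alpha)\equiv\operatorname{Re}\big[\mathcal E(e^{i\alpha})+\mathcal E(-e^{-i\alpha})\big]=\int_0^\infty(M-P)\,\partial_t\ln|t^2-e^{2i\alpha}|\,dt.$$

Using $|t^2-e^{2i\alpha}|^2=4t^2(y^2+\sigma^2)$, we get

$$R_W=MW(0)+2[J(\alpha)-J(\pi/2)].$$

We evaluate this with Eq. (15). The terms containing $g_0$ cancel. The quadratic terms give

$$V=\sum_qW(|q|/2)\,|\Delta_q|^2.$$

Note that $W(t)\ge c\min(1,(t-1)^2)$ with an absolute constant $c>0$. Iterating Eq. (14) once, the rest of $g$ is

$$2\big\langle\Delta^*K\big(\Delta^*(K\Delta)^2\big)\big\rangle+O_\alpha(A^2Q/H^5).\tag{A2}$$

Let $\Delta_\pm=\chi(\pm D/2)\Delta$, where $\chi$ is smooth, supported in $(\frac12,\frac32)$, and $\chi(1)=1$. These filters are bounded on every $L^p$. Put $K_\pm=1/[2(H\mp1/\kappa)]$. Parseval's identity gives

$$\|\Delta-\Delta_+-\Delta_-\|_2\le C\sqrt V,\qquad\|K\Delta-K_+\Delta_+-K_-\Delta_-\|_2\le\frac{C_\alpha\sqrt V}H,$$

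and likewise for the transpose of $K$ acting on $\Delta^*$.

We make these replacements in Eq. (A2), one factor at a time. The other three factors are bounded in $L^6$, and $\|\Delta\|_6^3\le A\sqrt Q$. The total error is therefore $O_\alpha(A\sqrt{VQ}/H^3)$.

Momentum conservation leaves only $Q_\pm=\langle|\Delta_\pm|^4\rangle$ and $Q_\times=\langle|\Delta_+\Delta_-|^2\rangle$, in the combination

$$2K_+^3Q_++2K_-^3Q_-+4K_+K_-(K_++K_-)Q_\times.$$

Its contribution to $\mathcal E(\kappa)$ is

$$-\frac{Q_+}{8(1-\kappa^{-1})^2}-\frac{Q_-}{8(1+\kappa^{-1})^2}-\frac{Q_\times}{2(1-\kappa^{-2})},$$

and its contribution to $J(\alpha)$ is $\frac18(Q_++Q_-)\cot^2\alpha-\frac12Q_\times$. Thus

$$R_W=V+\tfrac14(Q_++Q_-)\cot^2\alpha+O_\alpha\big(A\sqrt{VQ}+A^2Q\big).$$

We also have $Q\le C(Q_++Q_-+A^2V)$ with an absolute constant $C$. For $A$ small, depending only on $\alpha$, it follows that $R_W\ge c'Q/\sigma^2$ with $c'>0$ absolute. Equations (20) and (A1) then give $L\le C'\sigma R$ with $C'$ absolute. Choosing first $\sigma$ and then $A$ completes the proof.

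## APPENDIX B: MOMENT INEQUALITY

Let $\nu$ be a measure on $[0,\infty)$ of finite mass $m>0$ that satisfies Eq. (25). We show that $\int\eta\,d\nu\ge m^{3/2}$.

For $\beta>0$, let $f(\xi)=\pi^{-1}\xi^{1/2}(2\beta-\xi)^{3/2}$ on $[0,2\beta]$. Then $\int f\,d\xi=\beta^3/2$, and

$$\mathcal C(\zeta)\equiv\int\frac{f(\xi)\,d\xi}{\zeta-\xi}=\zeta^{1/2}(\zeta-2\beta)^{3/2}-\zeta^2+3\beta\zeta-\tfrac32\beta^2.$$

Its derivative is

$$\mathcal C'(\zeta)=(2\zeta-\beta)\sqrt{1-2\beta/\zeta}+3\beta-2\zeta.$$

This is bounded for $\operatorname{Re}\zeta\ge d>0$. On the positive real axis the square root is imaginary for $\eta<2\beta$ and positive for $\eta>2\beta$. In both cases $\operatorname{Re}\mathcal C'(\eta)\ge3\beta-2\eta$.

Apply Eq. (25) at $\zeta=\xi-d+i\epsilon$, multiply by $f(\xi)$, and integrate over $\xi$. This gives

$$\int\operatorname{Re}\mathcal C'(\eta+d-i\epsilon)\,d\nu(\eta)\le\beta^3.$$

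Letting $\epsilon\to0$ and then $d\to0$, we obtain

$$3\beta m-2\int\eta\,d\nu\le\beta^3.$$

The choice $\beta=\sqrt m$ proves the claim. Equality holds for the semicircle on $[0,2\sqrt m]$, which is the shape of $\rho_1$ for a single plane wave.
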